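\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,esint}
\usepackage[left=2.5cm,right=2.5cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}

\title[The Jacobian determinant in the plane]{The Jacobian determinant in the plane: the endpoint $W^{1,1}\cap \BMO$ and nonlocal functionals}
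\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brezis and Nguyen proved that, in dimension $N\ge 3$, the Jacobian determinant of a map is controlled by its BMO semi-norm and the $L^{N-1}$ norm of its gradient. We settle the remaining case $N=2$. The estimate for one map holds, and it defines the Jacobian on $W^{1,1}\cap\BMO$. The estimate for the difference of two Jacobians fails. We also prove a family of estimates, in terms of nonlocal, nonconvex functionals, which contains the $L^\infty$, the $H^{1/2}$, and the BMO bounds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect-intro}

This paper concerns an endpoint estimate for the Jacobian determinant. We recall what is known, state the problem, and describe the nonlocal functionals that enter some of our estimates.

\medskip
Let $N\ge2$, and let $\Lip_c$ denote the Lipschitz maps on $\mR^N$ with compact support. For $u\in\Lip_c(\mR^N;\mR^N)$ and a Lipschitz function $\psi$ on $\mR^N$, set
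$$
J(u,\psi)=\int_{\mR^N}\psi\,\det\nabla u\,dx .
$$
One integration by parts gives the classical bound (see, e.g., \cite{Ball})
\begin{equation}\label{classical}
|J(u,\psi)|\le C\|u\|_{L^\infty}\|\nabla u\|_{L^{N-1}}^{N-1}\|\nabla\psi\|_{L^\infty}.
\end{equation}
Throughout, $C$ denotes a positive constant depending only on $N$, unless stated otherwise. Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $tQ$ is the concentric cube of side $t\ell(Q)$. We write
$$
u_Q=\fint_Q u\qquad\mbox{and}\qquad |u|_{\BMO}=\sup_Q\fint_Q|u-u_Q|.
$$

Brezis and Nguyen \cite{BN-Jac} improved \eqref{classical} in two ways (see \cite{SY} for earlier fractional estimates). We state their results on the whole space.

\begin{theorem}[Brezis \& Nguyen]\label{thm-BN}
Let $u,v\in\Lip_c(\mR^N;\mR^N)$ and let $\psi$ be Lipschitz.
\begin{enumerate}
\item[$i)$] For $N\ge2$,
\begin{equation}\label{BN-frac}
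|J(u,\psi)|\le C|u|^N_{W^{\frac{N-1}{N},N}}\|\nabla\psi\|_{L^\infty}.
\end{equation}
\item[$ii)$] For $N\ge3$,
\begin{equation}\label{BN-BMO}
|J(u,\psi)-J(v,\psi)|\le C|u-v|_{\BMO}\big(\|\nabla u\|_{L^{N-1}}+\|\nabla v\|_{L^{N-1}}\big)^{N-1}\|\nabla\psi\|_{L^\infty}.
\end{equation}
\end{enumerate}
\end{theorem}

The plane is missing from part $ii)$ because both known routes to such an estimate need $N-1>1$. The first is the div-curl lemma of Coifman, Lions, Meyer, and Semmes \cite{CLMS}, which places $\det(\nabla\psi,\nabla u_2,\dots,\nabla u_N)$ in the Hardy space $\cH^1$. For $N=2$ this would require the forbidden pair of exponents $(\infty,1)$. The second, which gives the case $v=0$, combines \eqref{BN-frac} with the embedding of $W^{1,N-1}\cap\BMO$ into $W^{\frac{N-1}{N},N}$. For $N=2$, even $W^{1,1}\cap L^\infty$ does not embed into $H^{1/2}$; see \cite{BM-GN}, and \cite{CDDD,BVY} for substitutes. To our knowledge, the following has remained open since \cite{BN-Jac}.

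\begin{question}\label{q-main}
Let $N=2$. Is it true that
\begin{equation}\label{q-est}
|J(u,\psi)|\le C|u|_{\BMO}\|\nabla u\|_{L^1}\|\nabla\psi\|_{L^\infty}\,?
\end{equation}
Does \eqref{BN-BMO} hold? Is the Jacobian continuous along sequences that converge in $\BMO$ and are bounded in $W^{1,1}$?
\end{question}

We answer all three parts. We also prove estimates in terms of the functionals
$$
\Phi_\lambda(u)=\iint_{|u(x)-u(y)|>\lambda}\frac{\lambda}{|x-y|^{N+1}}\,dx\,dy\qquad(\lambda>0),
$$
for which we refer to Nguyen's survey \cite{Ng-survey}. Bourgain and Nguyen \cite{BoNg} proved that $\liminf_{\lambda\to0}\Phi_\lambda(u)$ controls the total variation of $u$. The reverse bound $\Phi_\lambda(u)\le C\|\nabla u\|_{L^1}$ is false, as Ponce observed; see \cite{Ng-06,BSVY}. Recent results on this family of functionals can be found in \cite{LYYYZ,Picenni}.

The lower bounds in \cite{Ng-survey} rest on two devices. The first, from \cite{Ng-06}, is to integrate with respect to the threshold. This turns a nonconvex quantity into a convex one, which behaves well under averaging. The instance needed here is
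\begin{equation}\label{threshold}
\iint_{\mR^N\times\mR^N}\frac{(|u(x)-u(y)|-\delta)_+^2}{|x-y|^{N+1}}\,dx\,dy=2\int_\delta^\infty\Big(1-\frac\delta\lambda\Big)\Phi_\lambda(u)\,d\lambda .
\end{equation}
For $\delta=0$ the left-hand side is $|u|_{H^{1/2}}^2$, the quantity in \eqref{BN-frac} when $N=2$. The second device, from \cite{BoNg}, is a selection that runs from small scales to large ones. An interval is retained only if it has energy that was not already spent on smaller intervals.

Our proof of \eqref{q-est} involves a selection that resembles the second device. Going from small scales to large ones, we replace $u$ by its average on each cube $Q$ that still carries a variation larger than $C|u|_{\BMO}\ell(Q)^{N-1}$. Each replacement lowers the total variation by a definite amount. Its effect on the Jacobian is estimated one level set at a time and then integrated in the level, and turns out to be at most $C|u|_{\BMO}$ times that amount. In Theorem~\ref{thm-threshold}, when the oscillation of $u$ exceeds a given threshold $\delta$, the offending cubes are counted by means of \eqref{threshold}.

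\section{Estimates for the Jacobian determinant in the plane}\label{sect-results}

In this section $N=2$. Given a Lipschitz function $\psi$, set
\begin{equation}\label{def-B}
V=(\partial_2\psi,-\partial_1\psi)\qquad\mbox{and}\qquad B(f,g)=\int_{\mR^2}f\,V\cdot\nabla g\,dx .
\end{equation}
Then $\dive V=0$ and, for $u=(f,g)\in\Lip_c$,
$$
J(u,\psi)=B(f,g)=-B(g,f).
$$
The expression $B(f,g)$ is also the usual definition of $J(u,\psi)$ for $u\in W^{1,1}\cap L^\infty$.

\medskip
Our main result gives \eqref{q-est}.

\begin{theorem}\label{thm-main}
Let $u=(f,g)\in\Lip_c(\mR^2;\mR^2)$ and let $\psi$ be Lipschitz. Then
\begin{equation}\label{main}
|J(u,\psi)|\le C\big(|f|_{\BMO}\|\nabla g\|_{L^1}+|g|_{\BMO}\|\nabla f\|_{L^1}\big)\|\nabla\psi\|_{L^\infty}.
\end{equation}
\end{theorem}

Theorem~\ref{thm-main} is proved in Section~\ref{sect-main}, as a case of an inequality valid in every dimension. It belongs to a one-parameter family of estimates.

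\begin{theorem}\label{thm-threshold}
Let $u\in\Lip_c(\mR^2;\mR^2)$. The following two facts hold.
\begin{enumerate}
\item[$i)$] For every $\delta>0$ and every Lipschitz function $\psi$,
\begin{equation}\label{thr-1}
|J(u,\psi)|\le C\Big(\delta\|\nabla u\|_{L^1}+\int_\delta^\infty\Phi_\lambda(u)\,d\lambda\Big)\|\nabla\psi\|_{L^\infty}.
\end{equation}
\item[$ii)$] There is an absolute constant $\Lambda$ such that, for $\delta\ge\Lambda|u|_{\BMO}$ and $\delta>0$,
\begin{equation}\label{thr-2}
\delta\,\Phi_\delta(u)+\int_\delta^\infty\Phi_\lambda(u)\,d\lambda\le C|u|_{\BMO}\|\nabla u\|_{L^1}.
\end{equation}
\end{enumerate}
\end{theorem}

Estimate \eqref{thr-1} gives \eqref{BN-frac} as $\delta\to0$, \eqref{classical} for $\delta=2\|u\|_{L^\infty}$, and \eqref{q-est} for $\delta=\Lambda|u|_{\BMO}$. By \eqref{thr-2}, the bound $\Phi_\lambda(u)\le C\|\nabla u\|_{L^1}$ can fail only for thresholds below $\Lambda|u|_{\BMO}$. The proof is given in Section~\ref{sect-threshold}.

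\medskip
We turn to continuity. Set $X=W^{1,1}(\mR^2;\mR^2)\cap\BMO$. Recall that $u\in\VMO$ means that $\fint_Q|u-u_Q|\to0$ uniformly as $\ell(Q)\to0$.

\begin{theorem}\label{thm-cont}
Let $\psi$ be Lipschitz. The functional $J(\cdot,\psi)$ has a unique extension to $X$ such that $J(u_k,\psi)\to J(u,\psi)$ whenever $u_k,u\in X$ satisfy
\begin{enumerate}
\item[$a)$] $u_k\to u$ in $W^{1,1}$ and $\sup_k|u_k|_{\BMO}<\infty$.
\end{enumerate}
This extension satisfies \eqref{main} and agrees with \eqref{def-B} on $W^{1,1}\cap L^\infty$. Moreover, $J(u_k,\psi)\to J(u,\psi)$ whenever $u_k,u\in X$ satisfy
\begin{enumerate}
\item[$b)$] $|u_k-u|_{\BMO}\to0$, $\sup_k\|\nabla u_k\|_{L^1}<\infty$, and $u\in\VMO$.
\end{enumerate}
\end{theorem}

The remaining two parts of Question~\ref{q-main} have negative answers.

\begin{proposition}\label{pro-CE}
There exists $\psi\in C_c^\infty(\mR^2)$ with the following properties.
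\begin{enumerate}
\item[$i)$] There are sequences $(u_k),(v_k)\subset\Lip_c$, bounded in $W^{1,1}$ and in $\BMO$, such that $|u_k-v_k|_{\BMO}\to0$ and $J(u_k,\psi)-J(v_k,\psi)=2/3$ for all $k$.
\item[$ii)$] There are $u_k,u\in W^{1,1}\cap L^\infty$ such that $(u_k)$ is bounded in $W^{1,1}$, $|u_k-u|_{\BMO}\to0$, $J(u_k,\psi)=2/3$ for all $k$, and $J(u,\psi)=0$.
\end{enumerate}
\end{proposition}

Thus \eqref{BN-BMO} fails for $N=2$, neither term in \eqref{main} can be dropped, and the assumption $u\in\VMO$ cannot be removed from $b)$. Theorem~\ref{thm-cont} and Proposition~\ref{pro-CE} are proved in Sections~\ref{sect-cont} and~\ref{sect-CE}.

\begin{remark}
The results of \cite{BN-Jac} are stated on a smooth bounded domain $\Omega$, with $\psi\in C^1_c(\Omega)$. Estimate \eqref{q-est} carries over to this setting, with a constant depending on $\Omega$. One subtracts the mean of $u$ and extends $u$ by reflection and cut-off, an operation which is bounded on both $W^{1,1}$ and $\BMO$.
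\end{remark}

\section{Proof of Theorem~\ref{thm-main}}\label{sect-main}

In this section $N\ge2$ is arbitrary. The first subsection recalls a trace inequality, the second contains the core of the paper, and the third concludes.

\subsection{A useful lemma}

The following result is due to Meyers and Ziemer \cite{MZ} and rests on Gustin's boxing inequality \cite{Gustin}. We recall its short proof.

\begin{lemma}\label{lem-MZ}
Let $\nu$ be a nonnegative Borel measure on $\mR^N$ such that $\nu(P)\le K\ell(P)^{N-1}$ for every cube $P$. Then
$$
\int_{\mR^N}|\varphi|\,d\nu\le CK\|\nabla\varphi\|_{L^1}\qquad\mbox{for }\varphi\in\Lip_c(\mR^N;\mR).
$$
\end{lemma}

\begin{proof}
For $\lambda>0$, the set $E=\{|\varphi|>\lambda\}$ is open and bounded. It is therefore covered by the maximal dyadic cubes $P$ such that $|E\cap P|>2^{-N-1}|P|$. By maximality, $|E\cap P|\le|P|/2$. The relative isoperimetric inequality then bounds $\ell(P)^{N-1}$ by $C$ times the perimeter of $E$ in the interior of $P$. These cubes are disjoint, so $\nu(E)\le CK\operatorname{Per}(E)$. We integrate in $\lambda$ and apply the coarea formula.
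\end{proof}

\subsection{A fundamental lemma}

Let $1\le m\le N$ and let $V_1,\dots,V_m\in L^\infty(\mR^N;\mR^N)$ be divergence free. Set
$$
LG=\sum_{k=1}^mV_k\cdot\nabla G_k\qquad\mbox{and}\qquad\|V\|_{L^\infty}=\Big\|\Big(\sum_{k=1}^m|V_k|^2\Big)^{1/2}\Big\|_{L^\infty}.
$$
Note that $\int LG=0$ for $G\in\Lip_c(\mR^N;\mR^m)$.

\begin{lemma}\label{lem-fund}
For $f\in\Lip_c(\mR^N;\mR)$ and $G\in\Lip_c(\mR^N;\mR^m)$, we have
\begin{equation}\label{fund}
\Big|\int_{\mR^N}f\,LG\Big|\le C\big(|f|_{\BMO}\|LG\|_{L^1}+\|V\|_{L^\infty}|G|_{\BMO}\|\nabla f\|_{L^1}\big).
\end{equation}
\end{lemma}

The construction below resembles the selection in \cite{BoNg}, and owes something to the classical proof of Frostman's lemma, in which a measure is reduced on overloaded cubes, from small scales to large ones.

\begin{proof}
If $f$, $G$, or $V$ vanishes identically, there is nothing to prove. By homogeneity, we may thus assume that $\|V\|_{L^\infty}=|f|_{\BMO}=|G|_{\BMO}=1$. Write
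$$
u=(f,G)\qquad\mbox{and}\qquad\rho(u)=|\nabla f|+|LG|.
$$
We have to show that $|\int f\,LG|\le C\int\rho(u)$.

Choose $r_0>0$ with $r_0\|\rho(u)\|_{L^\infty}\le1$, and set $r_j=2^jr_0$. For $j\ge1$, let $\cQ_j$ be the family of cubes $Q=z+[-r_j,r_j]^N$ with $z\in r_j\mZ^N$. For such a cube, set
$$
\chi_Q(x)=\prod_{i=1}^N\Big(1-\frac{|x_i-z_i|}{r_j}\Big)_+ .
$$
Then $\sum_{Q\in\cQ_j}\chi_Q=1$ and $|\nabla\chi_Q|\le Cr_j^{-1}\one_Q$. A cube of side at most $r_j$ meets at most $4^N$ cubes of $\cQ_j$.

Let $A>0$ be a constant, to be fixed in Step 1. We define $u_j=(f_j,G_j)\in\Lip_c$ by induction. Set $u_0=u$ and, for $j\ge1$,
$$
\cS_j=\Big\{Q\in\cQ_j;\ \int\chi_Q\,\rho(u_{j-1})>Ar_j^{N-1}\Big\},\qquad
u_j=u_{j-1}-\sum_{Q\in\cS_j}\chi_Q\,(u_{j-1}-u_Q).
$$
Here $u_Q=(f_Q,G_Q)$ is always the average of the \emph{original} map $u$. The set $\cS_j$ is finite because $u_{j-1}$ has compact support. Put
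$$
\eta_j=\sum_{Q\in\cS_j}\chi_Q\qquad\mbox{and}\qquad e_Q=2|\nabla\chi_Q|\,|u_{j-1}-u_Q|\quad\mbox{for }Q\in\cQ_j .
$$
By the product rule,
\begin{equation}\label{rho-j}
\rho(u_j)\le(1-\eta_j)\,\rho(u_{j-1})+\sum_{Q\in\cS_j}e_Q\qquad\mbox{a.e.}
\end{equation}
The rest of the argument has four steps.

\medskip
\noindent\underline{Step 1.} We claim that, with $C$ independent of $A$,
\begin{equation}\label{osc}
\|u_{j-1}-u_Q\|_{L^{2N}(2Q)}\le Cr_j^{1/2}\qquad\mbox{for }Q\in\cQ_j .
\end{equation}
Indeed, $u_i=(1-\eta_i)u_{i-1}+\sum_{R\in\cS_i}\chi_Ru_R$. By induction, $u_{j-1}(x)$ is a convex combination of $u(x)$ and of averages $u_R$ with $x\in R\in\cQ_i$ and $i<j$. If $x\in2Q$, all these cubes $R$ lie in $3Q$. Hence
$$
|u_{j-1}-u_Q|\le\cM\big(\one_{3Q}|u-u_Q|\big)\qquad\mbox{a.e. in }2Q,
$$
where $\cM$ is the uncentered maximal operator over cubes. The boundedness of $\cM$ on $L^{2N}$ and the John--Nirenberg inequality (see, e.g., \cite{Stein}) give \eqref{osc}.

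By \eqref{osc} and H\"older's inequality, for $Q\in\cQ_j$ and every cube $P$,
\begin{equation}\label{e-Q}
\int_Pe_Q\le Cr_j^{-1/2}\min\{\ell(P),2r_j\}^{N-1/2}.
\end{equation}
In particular $\int e_Q\le C_0r_j^{N-1}$, where $C_0$ depends only on $N$. We fix $A=2C_0$.

\medskip
\noindent\underline{Step 2.} We count the selected cubes. Integrating \eqref{rho-j} and using the definition of $\cS_j$, we obtain
$$
\int\rho(u_j)\le\int\rho(u_{j-1})-C_0\,r_j^{N-1}\operatorname{card}(\cS_j).
$$
Therefore
\begin{equation}\label{count}
C_0\sum_{j\ge1}r_j^{N-1}\operatorname{card}(\cS_j)\le\int\rho(u).
\end{equation}
It follows that $\cS_j$ is empty for large $j$. Thus $u_j$ is eventually equal to some $u_\infty=(f_\infty,G_\infty)\in\Lip_c$, and $\int\rho(u_\infty)\le\int\rho(u)$.

\medskip
\noindent\underline{Step 3.} We claim that, for $j\ge0$,
\begin{equation}\label{growth}
\int_P\rho(u_j)\le C\ell(P)^{N-1}\qquad\mbox{for every cube $P$ with }\ell(P)\le8r_j .
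\end{equation}
After subdividing $P$, we may assume that $\ell:=\ell(P)\le r_j$. Let $i\le j$ be the least nonnegative integer such that $\ell\le r_i$.

We first estimate $\int_P\rho(u_i)$. If $i=0$, it is at most $\ell^N/r_0\le\ell^{N-1}$. If $i\ge1$, then $r_i<2\ell$. Since $1-\eta_i=\sum_{Q\in\cQ_i\setminus\cS_i}\chi_Q$, we deduce from \eqref{rho-j} that
$$
\int_P\rho(u_i)\le\sum_{\substack{Q\in\cQ_i\setminus\cS_i\\ Q\cap P\ne\emptyset}}\int\chi_Q\,\rho(u_{i-1})+\sum_{\substack{Q\in\cS_i\\ Q\cap P\ne\emptyset}}\int e_Q\le4^NAr_i^{N-1}\le C\ell^{N-1}.
$$
For $i<k\le j$, estimates \eqref{rho-j} and \eqref{e-Q} yield
$$
\int_P\rho(u_k)\le\int_P\rho(u_{k-1})+Cr_k^{-1/2}\ell^{N-1/2}.
$$
Since $\sum_{k>i}r_k^{-1/2}\le Cr_i^{-1/2}\le C\ell^{-1/2}$, the claim follows.

\medskip
\noindent\underline{Step 4.} We estimate the effect of each replacement. Let $Q\in\cS_j$ and consider
$$
d\nu_Q=\one_Q\big(\rho(u_{j-1})+\rho(u_j)+e_Q\big)\,dx .
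$$
By \eqref{e-Q} and \eqref{growth}, we have $\nu_Q(P)\le C\ell(P)^{N-1}$ when $\ell(P)\le2r_j$. The same bound holds for larger cubes, since $\nu_Q(P)\le\nu_Q(Q)\le Cr_j^{N-1}$.

Let $0\le\zeta\le1$ be a Lipschitz function supported in $2Q$, with $\zeta=1$ on $Q$ and $|\nabla\zeta|\le C/r_j$. Since $\ell(2Q)=8r_{j-1}$, estimates \eqref{growth} and \eqref{osc} give
$$
\big\|\nabla\big(\zeta(f_{j-1}-f_Q)\big)\big\|_{L^1}\le\int_{2Q}\rho(u_{j-1})+\frac C{r_j}\int_{2Q}|u_{j-1}-u_Q|\le Cr_j^{N-1}.
$$
Lemma~\ref{lem-MZ} now implies that
\begin{equation}\label{local}
\int_Q|f_{j-1}-f_Q|\,d\nu_Q\le Cr_j^{N-1}.
\end{equation}

Set $D_Q=\chi_Q(G_{j-1}-G_Q)$. Then $\int LD_Q=0$ and $|LD_Q|\le\one_Q(\rho(u_{j-1})+e_Q)$. Consequently,
\begin{align*}
\int f_{j-1}\,LG_{j-1}-\int f_j\,LG_j&=\int(f_{j-1}-f_j)\,LG_j+\int f_{j-1}\,L(G_{j-1}-G_j)\\
&=\sum_{Q\in\cS_j}\int_Q(f_{j-1}-f_Q)\big(\chi_Q\,LG_j+LD_Q\big).
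\end{align*}
By \eqref{local}, each term of the last sum is at most $Cr_j^{N-1}$ in absolute value. Summing over $j$ and using \eqref{count}, we find
\begin{equation}\label{telescope}
\Big|\int f\,LG-\int f_\infty\,LG_\infty\Big|\le C\int\rho(u).
\end{equation}

Finally, $u_\infty=u_j$ for all large $j$, so \eqref{growth} holds for $u_\infty$ on every cube. Applying Lemma~\ref{lem-MZ} once more, we get
$$
\Big|\int f_\infty\,LG_\infty\Big|\le\int|f_\infty|\,\rho(u_\infty)\le C\|\nabla f_\infty\|_{L^1}\le C\int\rho(u).
$$
Together with \eqref{telescope}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

We apply Lemma~\ref{lem-fund} with $N=2$, $m=1$, $G=g$, and $V_1=V$ as in \eqref{def-B}. Then $\int f\,LG=J(u,\psi)$, $\|V\|_{L^\infty}=\|\nabla\psi\|_{L^\infty}$, and $\|LG\|_{L^1}\le\|\nabla\psi\|_{L^\infty}\|\nabla g\|_{L^1}$. This is \eqref{main}. \qed

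\section{Proof of Theorem~\ref{thm-threshold}}\label{sect-threshold}

\subsection{Proof of part $i)$}

We may assume that $\|\nabla\psi\|_{L^\infty}\le1$. Fix an orthonormal basis of $L^2(\mR^2)$ made of compactly supported $C^1$ wavelets; see \cite{Meyer}. The three wavelets attached to a dyadic square $Q$ have mean zero and are supported in $Q^*=\kappa Q$, for a fixed $\kappa\ge1$. Let $w_Q$ be the orthogonal projection of $u$, componentwise, on their span. Set
$$
\omega(Q)=\Big(\fint_{Q^*}\fint_{Q^*}|u(x)-u(y)|^2\,dx\,dy\Big)^{1/2}.
$$
If $R\subset Q$, then $R^*\subset Q^*$. Bessel's inequality, applied to $\one_{Q^*}(u-u_{Q^*})$, thus gives
\begin{equation}\label{bessel}
\sum_{R\subset Q}\|w_R\|_{L^2}^2\le C|Q|\,\omega(Q)^2,\qquad\mbox{hence}\qquad\|w_Q\|_{L^\infty}+\ell(Q)\|\nabla w_Q\|_{L^\infty}\le C\omega(Q).
\end{equation}
Let
$$
\cB=\{Q\mbox{ dyadic};\ \omega(Q)>2\delta\}\qquad\mbox{and}\qquad S=\sum_{Q\in\cB}\ell(Q)\,\omega(Q)^2 .
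$$
Since $u\in\Lip_c$, the family $\cB$ is finite.

We first bound $S$. Truncated mean oscillations are used in a similar way in \cite{VS,BuVS}. By Minkowski's inequality,
$$
\omega(Q)\le\delta+\Big(\fint_{Q^*}\fint_{Q^*}(|u(x)-u(y)|-\delta)_+^2\,dx\,dy\Big)^{1/2}.
$$
For $Q\in\cB$, the term $\delta$ can be absorbed in the left-hand side. Moreover, the sum of $\ell(Q)^{-3}$ over the dyadic squares such that $x,y\in Q^*$ is at most $C|x-y|^{-3}$. By \eqref{threshold}, we obtain
\begin{equation}\label{S}
S\le C\iint\frac{(|u(x)-u(y)|-\delta)_+^2}{|x-y|^3}\,dx\,dy\le C\int_\delta^\infty\Phi_\lambda(u)\,d\lambda .
\end{equation}

Set $w=\sum_{Q\in\cB}w_Q$ and $v=u-w$. Both maps belong to $\Lip_c$. Let $P$ be a dyadic square. Each $R\subset P$ with $R\notin\cB$ lies in a maximal square having these two properties, and the maximal ones are disjoint. Applying \eqref{bessel} to them, we get
$$
\sum_{R\subset P,\,R\notin\cB}\|w_R\|_{L^2}^2\le C\delta^2|P|.
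$$
This is the Carleson condition on the wavelet coefficients of $v$, which characterizes $\BMO$ (see \cite[Chapter 5]{Meyer}). Hence $|v|_{\BMO}\le C\delta$. We also have
$$
\|\nabla w\|_{L^1}\le C\sum_{Q\in\cB}\ell(Q)\,\omega(Q)\le CS/\delta .
$$

Denoting components by superscripts, we write
$$
J(u,\psi)=B(v^1,v^2)+B(v^1,w^2)-B(v^2,w^1)+B(w^1,w^2).
$$
By Theorem~\ref{thm-main},
\begin{equation}\label{vv}
|B(v^1,v^2)|\le C\delta\|\nabla v\|_{L^1}\le C\big(\delta\|\nabla u\|_{L^1}+S\big).
\end{equation}
Since $\int V\cdot\nabla w_Q^k=0$, we have, for $i,k\in\{1,2\}$,
\begin{equation}\label{vw}
|B(v^i,w^k)|\le\sum_{Q\in\cB}\|\nabla w_Q\|_{L^\infty}\int_{Q^*}|v-v_{Q^*}|\le C\delta\sum_{Q\in\cB}\ell(Q)\,\omega(Q)\le CS .
\end{equation}
Now let $Q,R\in\cB$ with $\tau:=\ell(R)/\ell(Q)\le1$. Then $B(w_R^i,w_Q^k)=-B(w_Q^k,w_R^i)$ vanishes unless $Q^*$ meets $R^*$, and in all cases
$$
|B(w_R^i,w_Q^k)|\le C\omega(Q)\,\omega(R)\,\frac{\ell(R)^2}{\ell(Q)}\le C\big(\tau^{5/2}\ell(Q)\,\omega(Q)^2+\tau^{1/2}\ell(R)\,\omega(R)^2\big).
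$$
For a given $\tau$, each $Q$ interacts with at most $C\tau^{-2}$ squares $R$, and each $R$ with at most $C$ squares $Q$. Summing over $\tau=1,\frac12,\frac14,\dots$, we obtain
\begin{equation}\label{ww}
|B(w^1,w^2)|\le CS .
\end{equation}
Estimate \eqref{thr-1} follows from \eqref{S}, \eqref{vv}, \eqref{vw}, and \eqref{ww}. \qed

\subsection{A decomposition lemma}

The next lemma says that $W^{1,1}\cap\BMO$ does embed into $H^{1/2}$ modulo bounded functions. We derive it from Lemma~\ref{lem-fund} by duality, in the manner of Bourgain and Brezis \cite{BB}.

\begin{lemma}\label{lem-dec}
Let $N\ge2$ and $f\in\Lip_c(\mR^N;\mR)$. Then $f=v+w$, where
$$
\|v\|_{L^\infty}\le C|f|_{\BMO},\qquad\|\nabla w\|_{\cH^1}\le C\|\nabla f\|_{L^1},\qquad|w|_{H^{1/2}}^2\le C|f|_{\BMO}\|\nabla f\|_{L^1}.
$$
\end{lemma}

\begin{proof}
We may assume that $f\not\equiv0$. Let $Y$ be the closure of $C_c^\infty(\mR^N;\mR^N)$ in $\BMO$. Its dual is $\cH^1(\mR^N;\mR^N)$, see \cite{CW}. Equip $L^1\times Y$ with the norm
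$$
\|(h,G)\|=|f|_{\BMO}\|h\|_{L^1}+\|\nabla f\|_{L^1}|G|_{\BMO}.
$$
By Lemma~\ref{lem-fund} with $L=\dive$, the linear form $(\dive G,G)\mapsto\int f\dive G$, defined for $G\in C_c^\infty$, has norm at most $C$. The Hahn--Banach theorem provides $v\in L^\infty$ and $W\in\cH^1$ such that $\|v\|_{L^\infty}\le C|f|_{\BMO}$, $\|W\|_{\cH^1}\le C\|\nabla f\|_{L^1}$, and
$$
\int f\dive G=\int v\dive G+\int W\cdot G\qquad\mbox{for }G\in C_c^\infty(\mR^N;\mR^N).
$$
The function $w=f-v$ is bounded, and it satisfies $\nabla w=-W$ and $|w|_{\BMO}\le C|f|_{\BMO}$.

By the Sobolev inequality, $w-c\in L^{N/(N-1)}\cap L^\infty\subset L^2$ for some constant $c$. Let $w_\eps$ be a mollification of $w-c$. We use the boundedness of the Riesz transforms on $\cH^1$ and the duality between $\cH^1$ and $\BMO$ (see \cite{Stein}):
$$
|w_\eps|_{H^{1/2}}^2=C\int w_\eps\,(-\Delta)^{1/2}w_\eps\le C|w_\eps|_{\BMO}\|\nabla w_\eps\|_{\cH^1}\le C|f|_{\BMO}\|\nabla f\|_{L^1}.
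$$
We let $\eps\to0$ and conclude by Fatou's lemma.
\end{proof}

\subsection{Proof of part $ii)$}

Apply Lemma~\ref{lem-dec} to each component of $u$, so that $u=v+w$. Choose the absolute constant $\Lambda$ so that $4\|v\|_{L^\infty}\le\Lambda|u|_{\BMO}$. For $\lambda\ge\delta$, the inequality $|u(x)-u(y)|>\lambda$ implies $|w(x)-w(y)|>\lambda/2$. Hence $\Phi_\lambda(u)\le2\Phi_{\lambda/2}(w)$. By Chebyshev's inequality and \eqref{threshold},
$$
\delta\,\Phi_\delta(u)+\int_\delta^\infty\Phi_\lambda(u)\,d\lambda\le C|w|^2_{H^{1/2}}\le C|u|_{\BMO}\|\nabla u\|_{L^1}.
$$
This is \eqref{thr-2}. \qed

\section{Proof of Theorem~\ref{thm-cont}}\label{sect-cont}

We may assume that $\|\nabla\psi\|_{L^\infty}\le1$, and we write $J(u)$ for $J(u,\psi)$.

\medskip
\noindent\underline{Step 1.} Approximation. Let $\zeta\in C_c^\infty(\mR^2)$, $0\le\zeta\le1$, be equal to $1$ near the origin, and set $\zeta_R=\zeta(\cdot/R)$. For $u\in X$,
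\begin{equation}\label{cutoff}
|\zeta_Ru|_{\BMO}\le C\big(|u|_{\BMO}+R^{-2}\|u\|_{L^1}\big).
\end{equation}
Indeed, on a square of side $\ell\ge R$, the mean of $|\zeta_Ru|$ is at most $R^{-2}\|u\|_{L^1}$. On a square $Q$ of side $\ell<R$, the mean oscillation of $\zeta_Ru$ is at most $2|u|_{\BMO}+C(\ell/R)|u_Q|$, and
$$
|u_Q|\le R^{-2}\|u\|_{L^1}+C\big(1+\log(R/\ell)\big)|u|_{\BMO}.
$$
Mollifying $\zeta_Ru$ and letting $R\to\infty$, we obtain maps $\varphi_n\in\Lip_c$ such that
\begin{equation}\label{approx}
\varphi_n\to u\mbox{ in }W^{1,1}\qquad\mbox{and}\qquad\limsup_{n\to\infty}|\varphi_n|_{\BMO}\le C|u|_{\BMO}.
\end{equation}
The same holds for each component, and $\|\varphi_n\|_{L^\infty}\le\|u\|_{L^\infty}$ if $u$ is bounded.

If $u\in X\cap\VMO$, then its mollifications converge to $u$ in $\BMO$, see \cite{Sarason}. Each of them is a Lipschitz map in $W^{1,1}$, so it tends to zero at infinity, and its cut-offs converge to it uniformly and in $W^{1,1}$. In this case we can therefore also arrange that $|\varphi_n-u|_{\BMO}\to0$.

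\medskip
\noindent\underline{Step 2.} Extension. For $u=(f,g)$ and $\varphi=(\varphi^1,\varphi^2)$ in $\Lip_c$, bilinearity and antisymmetry give
\begin{equation}\label{polar}
J(u)=J(u-\varphi)+\int f\,V\cdot\nabla\varphi^2-\int g\,V\cdot\nabla\varphi^1-J(\varphi).
\end{equation}
Let $(u_k)\subset\Lip_c$ be bounded in $\BMO$ and convergent in $W^{1,1}$. Apply \eqref{polar} to $u_k$, with $\varphi=u_n$. For fixed $n$, the last three terms converge as $k\to\infty$. By Theorem~\ref{thm-main}, the first one is at most $C\sup_i|u_i|_{\BMO}\,\|\nabla(u_k-u_n)\|_{L^1}$ in absolute value, which is small for large $k$ and $n$. Hence $(J(u_k))$ converges. Interlacing two such sequences shows that the limit depends only on the limit of $(u_k)$.

In view of \eqref{approx}, this defines $J$ on $X$, and no other definition is compatible with $a)$. Estimate \eqref{main}, with a larger constant, and identity \eqref{polar}, for $u\in X$ and $\varphi\in\Lip_c$, pass to the limit. If $u$ is bounded, dominated convergence along a subsequence shows that $J(u)$ is given by \eqref{def-B}.

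\medskip
\noindent\underline{Step 3.} Continuity. Let $u_k=(f_k,g_k)$ and $u=(f,g)$ satisfy $a)$ or $b)$, and let $\varphi\in\Lip_c$. In both cases $u_k\to u$ in $L^1_{\rm loc}$ modulo constants. Since $\int V\cdot\nabla\varphi^i=0$, the integrals $\int(f_k-f)V\cdot\nabla\varphi^2$ and $\int(g_k-g)V\cdot\nabla\varphi^1$ tend to zero. It follows from \eqref{polar} and \eqref{main} that
\begin{multline*}
\limsup_{k\to\infty}|J(u_k)-J(u)|\le C\limsup_{k\to\infty}|u_k-\varphi|_{\BMO}\|\nabla(u_k-\varphi)\|_{L^1}\\
+C|u-\varphi|_{\BMO}\|\nabla(u-\varphi)\|_{L^1}.
\end{multline*}
Take $\varphi=\varphi_n$ from Step 1 and let $n\to\infty$. In case $a)$, the $\BMO$ factors stay bounded and the $L^1$ factors tend to zero. In case $b)$, the $L^1$ factors stay bounded and the $\BMO$ factors tend to zero. This completes the proof. \qed

\section{Proof of Proposition~\ref{pro-CE}}\label{sect-CE}

The construction uses the familiar fact that a function in $\BMO$ can be infinite along a line. Let $\theta(s)=(1-|s|)_+$. For $h\ge1$, set
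$$
a_h(s)=\min\big\{h,(\log(1/|s|))_+\big\}.
$$
Let $b_h$ be the continuous piecewise affine function, supported in $[0,2]$, which takes the values $0,1,1,0$ at the nodes $0,e^{-h},1,2$. Define
$$
f^h(x)=\theta(x_1)a_h(x_2)\qquad\mbox{and}\qquad g^h(x)=\theta(x_1)b_h(x_2).
$$
These functions are Lipschitz and supported in $[-2,2]^2$. We have $a_h=h$ on $[0,e^{-h}]$, $a_h=0$ on $[1,2]$, and $\|a_h\|_{L^1}\le2$. A direct computation then gives
\begin{equation}\label{CE-1}
\|\nabla f^h\|_{L^1}\le6h,\qquad\|\nabla g^h\|_{L^1}\le6,\qquad0\le g^h\le1,\qquad\int f^h\,\partial_2g^h=\frac23h .
\end{equation}
We claim that
\begin{equation}\label{CE-2}
|f^h|_{\BMO}\le C\qquad\mbox{uniformly in }h.
\end{equation}
On squares of side at least $1$, the mean of $|f^h|$ is at most $2$. Let $I\times I'$ be a square of side $\ell<1$, let $s\in I$, and let $\alpha$ be the mean of $a_h$ on $I'$. On this square,
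$$
|f^h(x)-\theta(s)\alpha|\le|a_h(x_2)-\alpha|+\ell\alpha\qquad\mbox{and}\qquad\ell\alpha\le\|a_h\|_{L^1}\le2 .
$$
Being a truncation of $\log(1/|s|)$, the function $a_h$ is bounded in $\BMO(\mR)$ uniformly in $h$. This proves \eqref{CE-2}.

For $k\ge1$, set $z_k=(2^{-k},0)$, $s_k=2^{-k-4}$, $h_k=k/s_k$, and
$$
f_k(x)=\frac1kf^{h_k}\Big(\frac{x-z_k}{s_k}\Big),\qquad g_k(x)=g^{h_k}\Big(\frac{x-z_k}{s_k}\Big).
$$
The squares $z_k+s_k[-2,2]^2$ are disjoint and contained in $(-1,1)^2$. By \eqref{CE-1}, \eqref{CE-2}, and scaling,
$$
|f_k|_{\BMO}\le\frac Ck,\qquad\|f_k\|_{W^{1,1}}\le C,\qquad\|g_k\|_{W^{1,1}}\le Cs_k,\qquad\int f_k\,\partial_2g_k=\frac23 .
$$
Choose $\psi\in C_c^\infty(\mR^2)$ with $\psi(x)=-x_1$ on $(-1,1)^2$, so that $V=(0,1)$ there. Assertion $i)$ holds with $u_k=(f_k,g_k)$ and $v_k=(0,g_k)$. The function $g=\sum_kg_k$ belongs to $W^{1,1}\cap L^\infty$, and assertion $ii)$ holds with $u_k=(f_k,g)$ and $u=(0,g)$. \qed

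\section{Related problems}\label{sect-related}

Lemma~\ref{lem-fund} is not specific to the plane. With $m=1$, it gives, for $N\ge2$ and every bounded divergence free field $V$ on $\mR^N$,
$$
\Big|\int_{\mR^N}f\,V\cdot\nabla g\Big|\le C\|V\|_{L^\infty}\big(|f|_{\BMO}\|\nabla g\|_{L^1}+|g|_{\BMO}\|\nabla f\|_{L^1}\big).
$$
Taking $V=\partial_j\psi\,\mathbf{e}_i-\partial_i\psi\,\mathbf{e}_j$, where $(\mathbf{e}_i)$ is the canonical basis, we see that \eqref{main} holds for every $2\times2$ minor $\partial_if\,\partial_jg-\partial_jf\,\partial_ig$, in every dimension.

The $\BMO$ assumption enters the proof of Lemma~\ref{lem-fund} only through \eqref{osc}. That estimate is not available under a weaker Besov bound, and we leave the following question open.

\begin{question}
Does \eqref{q-est} remain true when $|u|_{\BMO}$ is replaced by the semi-norm of $u$ in $\dot B^0_{\infty,\infty}(\mR^2)$?
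\end{question}

\end{document}
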